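# A short proof that polar curves detect asymptotic critical values

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jelonek and Tibăr showed that the non-trivial asymptotic critical values of a complex polynomial are detected by the polar curves of its successive generic linear sections, and also by a single "super-polar" curve. We deduce both detection results from one dimension count and the intermediate value theorem. The converse for polar curves follows by differentiating with respect to the coordinate system. An example shows that the genericity in this converse must depend on the value being tested. We give two exact formulas that are free of this dependence.

## 1. Statements

Let $f:\mathbb C^n\to\mathbb C$ be a non-constant polynomial, $n\ge2$, with critical set $\operatorname{Sing}f$. For $A\subset\mathbb C^n$, let $J_f(A)$ be the set of finite limits of $f(v_\nu)$ along sequences $v_\nu\in A$ with $\|v_\nu\|\to\infty$. The *asymptotic critical values*, or Malgrange non-regular values, form the set
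$$K_\infty(f)=\{c\in\mathbb C:\ \exists\, v_\nu\to\infty,\ \ f(v_\nu)\to c,\ \ \|v_\nu\|\,\|df(v_\nu)\|\to0\}.$$
The *non-trivial* ones form $NK_\infty(f)=K_\infty(f)\setminus J_f(\operatorname{Sing}f)$.

The *horizontal part* $H\Gamma$ of a curve $\Gamma$ is the union of the irreducible components on which the function is non-constant. "General" means "in a non-empty Zariski open set".

**Polar curves.** A matrix $g\in G=GL_n(\mathbb C)$ defines coordinates $x=g^{-1}v$, in which $f$ becomes $F(x)=f(gx)$. For $1\le i\le n-1$ put
$$P_i(g)=\{x:\ x_1=\dots=x_{i-1}=0,\quad \partial_iF\ne0,\quad \partial_{i+1}F=\dots=\partial_nF=0\}.$$
Its closure $\Gamma_i(g)$ is the polar curve of $F|_{x_1=\dots=x_{i-1}=0}$ with respect to $x_i$, written $\Gamma(x_i,f_{i-1})$ in [JT]. Put
$$D(g)=\bigcup_{i=1}^{n-1}J_F\big(H\Gamma_i(g)\big)\ \setminus\ J_f(\operatorname{Sing}f).$$

**Theorem A** ([JT, Theorem 1.1]).

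1. *For general $g$, each $\Gamma_i(g)$ is a curve or is empty, and $NK_\infty(f)\subset D(g)$.*
2. *For every $c\in\mathbb C$ there is a non-empty Zariski open set $G_c\subset G$ such that, for all $g\in G_c$,*
$$c\in NK_\infty(f)\iff c\in D(g).$$

In [JT] this is written as the equality $NK_\infty(f)=D(g)$ for generic coordinates. Genericity there is relative to a fixed value [JT, Lemma 2.7 and Definition 2.8], and the proof fixes the value before choosing the hyperplanes. Part (2) makes this order of quantifiers explicit. The other reading, with one open set serving all values at once, is **false** (Example 1 below).

**The super-polar curve.** For constants $a_{ij},b_{ijk}$ put
$$h_i=\sum_j a_{ij}\,\partial_jf+\sum_{j,k}b_{ijk}\,v_k\,\partial_jf\qquad(1\le i\le n-1).$$
Let $\Gamma_f(a,b)$ be the closure of $\{h_1=\dots=h_{n-1}=0\}\setminus\operatorname{Sing}f$.

**Theorem B** ([JT, Theorems 1.3 and 5.1]). *For general $(a,b)$, the set $\Gamma_f(a,b)$ is a non-empty curve and $NK_\infty(f)\subset J_f(H\Gamma_f(a,b))$.*

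We also obtain two descriptions that hold for all values at once.

**Corollary C.** *Let $g$ be general.*

1. *For general $g'$, chosen after $g$, we have $NK_\infty(f)=D(g)\cap D(g')$.*
2. *$NK_\infty(f)$ is the set of $c\notin J_f(\operatorname{Sing}f)$ for which some sequence $x\to\infty$ in $\bigcup_iH\Gamma_i(g)$ satisfies $F(x)\to c$ and $\|x\|\,\|dF(x)\|\to0$.*

### Previous work

The finiteness of $K_\infty(f)$ is classical; see [KOS, JK]. Tibăr [T1] related regularity at infinity to the polar curves of successive slices. Theorems A and B are due to Jelonek and Tibăr, and theirs are the only proofs I know. Later work such as [BFS, ET] concerns algorithms and quantitative bounds.

The two proofs in [JT] are independent of each other. The proof of Theorem A is an induction on slices. It uses the equivalence of Malgrange's condition with $t$-regularity, relative conormal spaces, Thom regularity of Whitney stratifications at infinity, and the polar criterion for isolated $t$-singularities from [T2]. The proof of Theorem B uses the theory of non-properness sets, a generalized Noether lemma and Zariski's Main Theorem.

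### What is new

The proof below uses none of these results, and does not assume that $K_\infty(f)$ is finite.

* All the polar curves are handled together by one system of $n-1$ equations of super-polar type. This removes the induction.
* One path argument (Lemma 3) gives both detection results. It also covers fibres with isolated critical points, which the arguments in [JT, §§3, 5] set aside.
* One identity, equation (4), gives the converse.

To my knowledge, Corollary C and Example 1 are also new.

Some ingredients are borrowed. The map $\Phi$ comes from [JK] and is used in [JT, §5]. Summing products along diagonals to reduce the number of equations is a classical device; compare [SV]. Applying derivations to the coefficients of a series is standard in differential algebra, and (4) is a form of the envelope identity behind projective duality.

## 2. Standard tools

**Varieties** (see [M]). We use Chevalley's theorem, the theorem on dimensions of fibres, and the closedness of projection along a projective variety. Every component of the zero set of $n-1$ polynomials in $\mathbb C^n$ has dimension at least $1$. A constructible set has the same Zariski and Euclidean closure. An irreducible affine variety is path connected, and a non-constant polynomial on it is unbounded.

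**Curve selection.** Let $A\subset\mathbb C^n$ be constructible and let $\Psi$ be a polynomial map. If $v_\nu\in A$ and $\Psi(v_\nu)\to z$, then there is an arc $v(s)\in A$, $0<|s|\ll1$, meromorphic at $0$, with $\Psi(v(s))\to z$ as $s\to0$. If $v_\nu\to\infty$, we can take $v(s)\to\infty$. This is the usual curve selection lemma, applied to the graph of $\Psi|_A$ with the source compactified to $\mathbb P^n$.

**Derivations** (see [L, Ch. VIII, §5]). Let $\Lambda\subset\mathbb C$ be a subfield. A derivation $\delta:\mathbb C\to\mathbb C$ vanishing on $\Lambda$ can be prescribed arbitrarily on any set algebraically independent over $\Lambda$. Acting on coefficients, $\delta$ becomes a derivation of the field $\mathbb C((s))$ of formal Laurent series. If $\Lambda$ contains the coefficients of $f$, then
$$\operatorname{ord}\delta w\ge\operatorname{ord}w,\qquad \delta\big(f(v)\big)=df(v)\,\delta v \tag{1}$$
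for $w\in\mathbb C((s))$ and $v\in\mathbb C((s))^n$. Here $\operatorname{ord}$ is the order in $s$, with $\operatorname{ord}0=+\infty$. We never need $\delta w$ to converge.

## 3. One map and $n-1$ equations

Write points as columns and differentials as rows. Define
$$\Phi(v)=\big(f(v),\ df(v),\ v\,df(v)\big)\in\mathbb C\times\mathbb C^n\times\mathbb C^{n\times n},$$
and denote points of the target by $(t,\xi,M)$. The closure $X$ of $\Phi(\mathbb C^n)$ is irreducible of dimension at most $n$, and $\operatorname{rank}M\le1$ on $X$.

If $\Phi(v)=(t,\xi,M)$ and $\xi_k\ne0$, then $v_j=M_{jk}/\xi_k$. This has two consequences.

> $(*)$ A non-critical point of $f$ is the only point in its $\Phi$-fibre. If $\Phi(v_\nu)\to(t,\xi,M)$ with $\xi\ne0$, then $v_\nu$ converges to a non-critical point.

Let $K=\{c:(c,0,0)\in X\}$. This set contains $K_\infty(f)$ and all critical values of $f$.

**Lemma 1.** *$K$ is finite.*

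*Proof.* Since $K$ is Zariski closed in $\mathbb C$, it suffices to find one value outside it. Take $c$ transcendental over the field $\Lambda$ generated by the coefficients of $f$. Take a derivation $\delta$ vanishing on $\Lambda$ with $\delta c=1$.

If $c\in K$, there is a meromorphic arc with $\Phi(v(s))\to(c,0,0)$. In the identity
$$\delta\big(f(v)\big)=\sum_j\partial_jf(v)\,\delta v_j,$$
the left side has constant term $1$. By (1), the $j$-th term on the right has order at least $\operatorname{ord}(v_j\,\partial_jf(v))>0$. This is a contradiction. ∎

Since $f$ takes values outside $K$, the set
$$Y=\{(t,\xi,M)\in X:\ \xi=0\ \text{ or }\ t\in K\}$$
is a proper Zariski closed subset of $X$. Hence $\dim Y\le n-1$.

We cut $X$ by linear maps $L(t,\xi,M)\in\mathbb C^{n-1}$ that do not depend on $t$. For such a map put
$$V_L=\{v\notin\operatorname{Sing}f:\ L\Phi(v)=0\}.$$
We use two families of maps.

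The *super-polar family* consists of all such maps. If $(a,b)$ are the coefficients of $L$, then $\overline{V_L}=\Gamma_f(a,b)$.

The *polar family* is indexed by $g\in G$. Let $\sigma_m(M)=\sum_{j=1}^{n-m}M_{j,j+m}$ be the sum of the $m$-th superdiagonal, and put
$$L_g(t,\xi,M)=\big(\sigma_m(g^{-1}Mg)\big)_{m=1}^{n-1}.$$
If $u\neq0$ is a column with first non-zero entry $u_i$, and $\eta$ is a row, then
$$\sigma_1(u\eta)=\dots=\sigma_{n-1}(u\eta)=0\quad\Longrightarrow\quad\eta_{i+1}=\dots=\eta_n=0. \tag{2}$$
Indeed, if the last non-zero entry of $\eta$ were $\eta_l$ with $l>i$, then $\sigma_{l-i}(u\eta)=u_i\eta_l\ne0$.

For $v=gx$ we have $g^{-1}\big(v\,df(v)\big)g=x\,dF(x)$. On $P_i(g)$ this matrix has no non-zero entry above the diagonal. Therefore
$$gP_i(g)\subset V_{L_g}\qquad(1\le i\le n-1). \tag{3}$$

**Lemma 2.** *For general $L$ in either family, $Y\cap\ker L$ is finite and $\dim V_L\le1$.*

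*Proof.* By $(*)$, the only points of $X$ with $M=0$ are $\Phi(0)$ and the points $(c,0,0)$ with $c\in K$. There are finitely many of them.

Fix $z=(t,\xi,M)\in X$ with $M\ne0$. We claim that the condition $L(z)=0$ has codimension at least $n-1$ in the parameter space $T$ of the family. For the super-polar family it consists of $n-1$ independent linear equations.

For the polar family, write $M=u\eta$ with $u,\eta\ne0$, and suppose $L_g(z)=0$. Let $e_1,\dots,e_n$ be the columns of $g$, and let $i$ be the index of the first non-zero entry of $g^{-1}u$. By (2), applied to $g^{-1}u$ and $\eta g$, and by the choice of $i$,
$$e_{i+1},\dots,e_n\in\ker\eta,\qquad e_i\in\operatorname{span}(u,e_{i+1},\dots,e_n).$$
The first condition has codimension $n-i$. Once those columns are chosen, the second confines $e_i$ to a subspace of codimension at least $i-1$. The total is at least $n-1$ for each $i$, which proves the claim.

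Now let $Z\subset X$ be Zariski closed. By the claim, the set of pairs in $T\times Z$ with $M\ne0$ and $L(z)=0$ has dimension at most $\dim T+\dim Z-(n-1)$. Its general fibre over $T$ therefore has dimension at most $\dim Z-(n-1)$.

Taking $Z=Y$ gives the first assertion. Taking $Z=X$ gives the second, because $\Phi$ is injective on $V_L$. ∎

The sets $V_L$ and $P_i(g)$ are open subsets of zero sets of $n-1$ polynomials. By Lemma 2 and (3), for general parameters their closures are curves or are empty.

## 4. Every non-trivial value is detected

**Lemma 3.** *Suppose that $Y\cap\ker L$ is finite, and let $c\in NK_\infty(f)$. Then there is a sequence $y_r\to\infty$ in $V_L$ with $\Phi(y_r)\to(c,0,0)$ and $f(y_r)\ne c$.*

*Proof.* Put $p=(c,0,0)$ and $\rho(v)=\|\Phi(v)-p\|$. Since $c\notin J_f(\operatorname{Sing}f)$, for all large $R$ there is no critical point $v$ with $\|v\|\ge R$ and $\rho(v)\le1/R$. Fix such an $R$.

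Zeros of $\rho$ are critical points, so $\rho>0$ on the sphere $\|v\|=R$. Choose $0<\varepsilon<1/R$ such that

* $\rho>\varepsilon$ on this sphere, and
* no point of the finite set $Y\cap\ker L$ is at distance exactly $\varepsilon$ from $p$.

As $c\in K_\infty(f)$, there are points $v_\nu\to\infty$ with $\rho(v_\nu)\to0$. We may assume that $\|v_\nu\|>R$ and $\rho(v_\nu)<\varepsilon$. Then $v_\nu$ is not critical.

Let $C_\nu$ be an irreducible component through $v_\nu$ of
$$\{v:\ L\Phi(v)=L\Phi(v_\nu)\}.$$
There are only $n-1$ equations, so $\dim C_\nu\ge1$. By $(*)$, $\Phi$ is non-constant on $C_\nu$, so $\rho$ is unbounded on $C_\nu$.

We can therefore follow a path in $C_\nu$ from $v_\nu$ to the first point $w_\nu$ where $\rho=\varepsilon$. Along this path $\rho\le\varepsilon$, so the path does not meet the sphere. Thus $\|w_\nu\|>R$.

After passing to a subsequence, $\Phi(w_\nu)$ converges to a point $z\in X$ with
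$$\|z-p\|=\varepsilon,\qquad L(z)=\lim L\Phi(v_\nu)=L(p)=0.$$
By the choice of $\varepsilon$, we have $z\notin Y$. So $z$ has $\xi\ne0$ and $t\ne c$. By $(*)$, the points $w_\nu$ converge to a point $y\in V_L$, and
$$\|y\|\ge R,\qquad \rho(y)=\varepsilon<1/R,\qquad f(y)\ne c.$$
Letting $R\to\infty$ gives the sequence. ∎

**Proof of Theorem B.** Take $L$ general in the super-polar family, and let $c\in NK_\infty(f)$. Infinitely many of the points $y_r$ of Lemma 3 lie on one component of $\Gamma_f(a,b)$. This component is horizontal, since $f(y_r)\to c$ and $f(y_r)\ne c$. Hence $c\in J_f(H\Gamma_f(a,b))$.

For non-emptiness, choose $q$ and $j$ with $\partial_jf(q)\ne0$. The polynomials $h_i=(v_i-q_i)\,\partial_jf$ have the allowed form, vanish at $q$, and have independent differentials there. By the implicit function theorem, $V_L\ne\emptyset$ for all nearby parameters. This is a constructible condition, so it holds for general parameters. ∎

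**Proof of Theorem A(1).** Take $g$ general, and let $c\in NK_\infty(f)$. Apply Lemma 3 to $L_g$ and write $y_r=gx^{(r)}$. After passing to a subsequence, the first non-zero entry of $x^{(r)}$ has a fixed index $i$. By (2),
$$x^{(r)}_1=\dots=x^{(r)}_{i-1}=0,\qquad \partial_{i+1}F(x^{(r)})=\dots=\partial_nF(x^{(r)})=0.$$
The values $F(x^{(r)})$ tend to $c$ and differ from $c$. We use this three times.

First, $i\ne n$, since a polynomial on a line that is bounded along an unbounded sequence is constant. Second, $\partial_iF(x^{(r)})\ne0$ for large $r$, since $F|_{x_1=\dots=x_{i-1}=0}$ has only finitely many critical values. So $x^{(r)}\in P_i(g)$ for large $r$. Third, a component of $\Gamma_i(g)$ containing infinitely many $x^{(r)}$ is horizontal. Hence $c\in D(g)$. ∎

## 5. The converse

Fix $c\in\mathbb C$ and $1\le i\le n-1$. Let $\Lambda$ be the countable field generated by $c$ and the coefficients of $f$.

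**Lemma 4.** *If the entries of $g$ are algebraically independent over $\Lambda$ and $c\in J_F(P_i(g))$, then $c\in K_\infty(f)$.*

*Proof.* Choose a meromorphic arc $x(s)\to\infty$ in $P_i(g)$ with $F(x(s))\to c$. After a holomorphic change of parameter, $F(x(s))$ is either $c$ or $c+s^m$ with $m\ge1$. Put $\xi=dF(x(s))$. Then $x_l=0$ for $l<i$, $\xi_l=0$ for $l>i$, and $\xi_i\ne0$.

Let $E_{jk}$ be a matrix unit. By algebraic independence, there is a derivation $\delta_{jk}$ of $\mathbb C$ vanishing on $\Lambda$ with $\delta_{jk}g=gE_{jk}$. It annihilates the series $F(x(s))=f(gx(s))$, whose coefficients lie in $\Lambda$. By (1),
$$0=df(gx)\,g\,(E_{jk}x+\delta_{jk}x)=\xi\,(E_{jk}x+\delta_{jk}x).$$
Only the $i$-th term of $\xi\,\delta_{jk}x$ can be non-zero. Thus
$$x_k\,\xi_j=-\,\xi_i\,\delta_{jk}x_i\qquad\text{for all }j,k. \tag{4}$$

Taking $j=i$ gives $x_k=-\delta_{ik}x_i$, so $\operatorname{ord}x_k\ge\operatorname{ord}x_i$ for every $k$. Since $x(s)\to\infty$, it follows that $\operatorname{ord}x_i<0$. In particular, $x_i$ and $s\,dx_i/ds$ have the same order. Now (4) gives, for all $j,k$,
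$$\operatorname{ord}(x_k\xi_j)\ \ge\ \operatorname{ord}(\xi_ix_i)\ =\ \operatorname{ord}\Big(s\,\xi_i\frac{dx_i}{ds}\Big)\ =\ \operatorname{ord}\Big(s\frac{d}{ds}F(x(s))\Big)\ >\ 0.$$
So $\|x\|\,\|dF(x)\|\to0$ along the arc, and $c\in K_\infty(F)=K_\infty(f)$. ∎

To pass to a Zariski open set of matrices, we recall that closure commutes with taking a general fibre: if $W$ is a variety and $S\subset G\times W$ is constructible, then
$$(\overline S)_g=\overline{S_g}\quad\text{for general }g. \tag{5}$$
To see this, we may assume that $S$ is irreducible and locally closed. If $S$ does not dominate $G$, both sides are empty for general $g$. Otherwise, every component of $(\overline S)_g$ has dimension at least $\dim S-\dim G$, while $(\overline S\setminus S)_g$ has smaller dimension for general $g$.

**Proof of Theorem A(2).** If $c\in NK_\infty(f)$, use part (1). If $c\in J_f(\operatorname{Sing}f)$, both sides of the equivalence are false. So assume $c\notin K_\infty(f)$.

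For fixed $i$, put
$$S=\{(g,x,f(gx)):\ x\in P_i(g)\}\subset G\times\mathbb P^n\times\mathbb C.$$
Let $H_\infty\subset\mathbb P^n$ be the hyperplane at infinity, and let $B_i$ be the set of $g$ for which $(\overline S)_g$ meets $H_\infty\times\{c\}$. It is Zariski closed, because $H_\infty$ is projective.

If $c\in J_F(P_i(g))$, then $g\in B_i$. By (5), the reverse implication holds on a non-empty Zariski open subset of $G$. Countably many hypersurfaces cannot cover that subset, so it contains a matrix with entries algebraically independent over $\Lambda$. By Lemma 4, this matrix is not in $B_i$.

Hence $G_c=G\setminus\bigcup_iB_i$ is non-empty and Zariski open. For $g\in G_c$ and every $i$, we have $c\notin J_F(P_i(g))=J_F(\Gamma_i(g))$. So $c\notin D(g)$. ∎

**Proof of Corollary C.** Take $g$ as in the proof of Theorem A(1). The set $D(g)$ is finite, because a curve has finitely many branches at infinity. For $g'\in\bigcap_{c\in D(g)}G_c$, Theorem A gives $D(g)\cap D(g')=NK_\infty(f)$. This proves (1).

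In (2), one inclusion follows from the definition of $NK_\infty(f)$. For the other, use the sequence $x^{(r)}$ from the proof of Theorem A(1). It satisfies $\Phi(gx^{(r)})\to(c,0,0)$, so $\|x^{(r)}\|\,\|dF(x^{(r)})\|\to0$. ∎

## 6. Two examples on genericity

**Example 1: the set $G_c$ must depend on $c$.** On $\mathbb C^3$ let
$$f=v_1^2v_2^2+v_1v_3.$$
The identity $4f=v_1\partial_1f+v_2\partial_2f+3v_3\partial_3f$ gives $K_\infty(f)\subset\{0\}$. The critical set is the line $v_1=v_3=0$, so $J_f(\operatorname{Sing}f)=\{0\}$ and $NK_\infty(f)=\emptyset$.

Take any coordinate system in which $x_1$ is proportional to $\alpha v_1+\beta v_2+v_3$ with $\alpha\beta\ne0$. The first polar curve is given by $df=s(\alpha,\beta,1)$ with $s\ne0$. Solving, we find
$$v(s)=\Big(s,\ \frac{\beta}{2s},\ \alpha s-\frac{\beta^2}{2s}\Big),\qquad f(v(s))=\alpha s^2-\frac{\beta^2}{4}.$$
This curve is irreducible and horizontal. Letting $s\to0$ gives $-\beta^2/4\in D(g)$. So $D(g)\ne NK_\infty(f)$ on a dense Zariski open set of coordinate systems. The extra value moves with the coordinates, as Theorem A(2) requires.

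**Example 2: genericity concerns the whole coordinate system.** It is not enough to choose each coordinate hyperplane in one fixed Zariski open set. (The proof in [JT] also chooses each hyperplane after the preceding ones.)

Take $f=v_1+v_1^2v_2$ on $\mathbb C^3$, a polynomial also considered in [JT]. It has no critical points, and the arc $(s,-1/(2s),0)$ shows that $0\in NK_\infty(f)$. Every non-empty Zariski open set of hyperplanes contains the kernels of two forms
$$x_1=\alpha v_1+\beta v_2+v_3,\qquad x_2=\alpha'v_1+\beta v_2+v_3,\qquad\alpha\ne\alpha'.$$
For such coordinates, $\Gamma_1$ is empty and $\Gamma_2$ lies in $\{v_1=0\}\subset f^{-1}(0)$. So $D(g)=\emptyset$.
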